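\documentclass[amsmath,amssymb,preprint]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Global stability of the Bloch wall via a transverse virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Bloch wall of the anisotropic $XY$ model is known to minimise the energy and to be stable against small perturbations. We prove that under the Ginzburg-Landau dynamics it recovers from perturbations of arbitrary size. In $n\ge3$ dimensions, every bounded localised perturbation decays, with no assumption on its sign or symmetry. For compactly supported perturbations the decay is $O(t^{-(n-1)/2})$, and we determine the optimal exponent in a range of $L^p$ classes. In two dimensions the same holds for initial states of definite chirality. In one dimension such states converge exponentially to a single Bloch wall, however many walls they contain initially.
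\end{abstract}

\maketitle

\section{Introduction}

An energy minimum controls the small disturbances of a domain wall but says little about the large ones. A large disturbance can nucleate new domains or reverse the chirality of part of the wall, and the field may then be trapped in another equilibrium or break up into walls that drift apart. For one-component models these scenarios are excluded by the comparison principle. Multicomponent models generally lack this tool.

In this paper we exclude them for the Bloch wall of the anisotropic $XY$ model. Woodford and Barashenkov \cite{WB} showed that in one dimension the two Bloch walls are the only minimisers of the energy in their topological sector. We prove that, under the dissipative dynamics, the Bloch wall is a {\it global attractor}. In three or more dimensions it attracts every bounded localised perturbation of itself, and we find the optimal rate. In one and two dimensions it attracts every such state of definite chirality. The main observation is that the one-dimensional energy bound makes Derrick's scaling argument available in the directions along the wall.

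The paper is organised as follows. Section \ref{model} introduces the model. In section \ref{stab} we review what the existing methods give and state our results precisely. Section \ref{squares} turns the energy bound into a coercive estimate. Section \ref{high} contains the main result, for three and more dimensions, and section \ref{low} treats dimensions one and two. Conclusions are drawn in section \ref{Conc}. A classification of stationary solutions, needed only in section \ref{low}, is proved in the Appendix.

\section{The model}
\label{model}

\subsection{Free energy and domain walls}

The state of an easy-axis ferromagnet near the Curie point is described by $\psi=(u,v)$, where $u$ is the magnetisation along the easy axis and $v$ the transverse component \cite{BG}. (The complex field of Ref.~\cite{WB} is $v+iu$.) A one-dimensional configuration has the free energy
\begin{equation}
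E[\psi]=\int\left[\tfrac12|\psi_x|^2+W(\psi)\right]dx,\qquad
W=\tfrac12(\rho-A^2)^2+\tfrac12B^2v^2,
\label{E}
\end{equation}
where $\rho=u^2+v^2$, $A^2=1+h$ and $B^2=4h$. We assume $0<h<\frac13$, that is, $0<B<A$.

The vacua $(\pm A,0)$ are connected by the Ising wall $(A\tanh Ax,0)$ and by the two Bloch walls $(u_B,\pm v_B)$, where
\[
u_B=A\tanh Bx,\qquad v_B=\sqrt{A^2-B^2}\,\sech Bx .
\]
We write $\varphi=(u_B,v_B)$ and $\varphi_a(x)=\varphi(x-a)$. The energy of $\varphi$ is $E_B=2B(A^2-B^2/3)$, and the finite-energy sector containing it is $\varphi+H^1(\mathbb R)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ always refer to $L^2$ in the variable $x$ alone. The letters $c$ and $C$ denote positive constants, which may depend on the solution considered.

\subsection{Dissipative dynamics in $n$ dimensions}

Let $(x,y)\in\mathbb R\times\mathbb R^d$, where $d=n-1$. After rescaling time by a factor of two, the Ginzburg-Landau equation reads
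\begin{equation}
\psi_t=\Delta\psi-W'(\psi)=\Delta_y\psi-E'(\psi),
\label{GL}
\end{equation}
with $E'(\psi)=-\psi_{xx}+W'(\psi)$. We put $\eta=\psi-\varphi$ and consider initial perturbations $\eta_0$ such that
\begin{equation}
\eta_0\in L^\infty(\mathbb R^n),\qquad
\int\|\eta_0(\cdot,y)\|^p\,dy<\infty\quad\text{for some } p\in[1,2].
\label{data}
\end{equation}
For $n=1$ this is understood as $\eta_0\in L^\infty\cap L^2$. The choice $p=2$ admits all bounded square-integrable perturbations, and compactly supported ones have $p=1$. No smallness is assumed.

We shall use some standard parabolic estimates. Since $(\partial_t-\Delta)\rho\le-4\rho(\rho-A^2)$, the solution is global and bounded, and
\begin{equation}
\limsup_{t\to\infty}\,\sup_{x,y}\rho\le A^2.
\label{rho}
\end{equation}
All derivatives of $\psi$ are bounded for $t\ge1$. The perturbation solves a linear heat equation with a bounded matrix potential, so that
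\begin{equation}
|\eta(t+\tau)|\le e^{C\tau}e^{\tau\Delta}|\eta(t)|.
\label{heat}
\end{equation}
Hence \eqref{data} persists in time, and for $t>0$ the function $\eta$ is smooth in $t$ with values in every $H^k(\mathbb R^n)$. In particular, each {\it slice} $\psi(\cdot,y,t)$ belongs to $\varphi+H^1$ and tends to $\varphi$ in $H^1$ as $|y|\to\infty$.

We say that a state has {\it definite chirality} if $v\ge0$ and $v\not\equiv0$. By the maximum principle for the second component of \eqref{GL}, such an initial state has $v>0$ for all $t>0$. This condition places no restriction on $u$.

\section{Approaches to stability}
\label{stab}

\subsection{Small perturbations}

The one-dimensional stationary equation separates in elliptic coordinates. This has been used to find its kinks and discuss their stability \cite{Ito}, and to derive the bound $E\ge E_B$ \cite{WB}; see \cite{AI} for a later account of the fluctuation spectrum.

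A spectral gap above the translation mode implies exponential stability of a wall against small perturbations on the line \cite{Henry}. In higher dimensions, small localised perturbations decay algebraically. This was shown by Xin and by Levermore and Xin \cite{Xin} for scalar equations, and by Kapitula \cite{Kap}, with the rate $t^{-(n-1)/4}$, for systems. Recently de Rijk and van Winden \cite{dRvW} treated systems with perturbations that need not be localised. These results for systems all require the initial state to be close to the wall.

\subsection{Large perturbations}

For scalar bistable equations, large perturbations were handled by Fife and McLeod \cite{FM} on the line and by Matano, Nara and Taniguchi \cite{MNT} in higher dimensions. Both use the comparison principle. It is not available for \eqref{GL}, because the coupling $W_{uv}=4uv$ changes sign inside the wall.

For gradient systems on the line, Risler \cite{Risler1} proved, under generic hypotheses, relaxation towards a train of stationary solutions that drift apart. This does not determine which train is selected. His results in higher dimensions \cite{Risler2} concern solutions close to one homogeneous state at infinity, and so do not cover a wall. We are not aware of a large-data stability theorem for the Bloch wall.

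We shall prove the following statements, for every $0<h<\frac13$ and every initial perturbation satisfying \eqref{data}.

\medskip\noindent
(A) {\it If $n\ge3$, then}
\begin{equation}
\sup_{x,y}|\psi(x,y,t)-\varphi(x)|\le C\,t^{-(n-1)/(2p)},\qquad t\ge1.
\label{main}
\end{equation}

\noindent
(B) {\it If $n=2$ and the initial state has definite chirality, then \eqref{main} holds as well. Neither in (A) nor in (B) can the exponent be increased.}

\medskip\noindent
(C) {\it If $n=1$ and the initial state has definite chirality, then there is $a\in\mathbb R$ such that $\|\psi(t)-\varphi_a\|_{H^1}\le Ce^{-ct}$ for $t\ge1$.}

\medskip
The hypothesis in (C) cannot be omitted. The Ising wall and the Bloch wall of opposite chirality are both stationary, and both satisfy \eqref{data}.

\section{A coercive form of the energy bound}
\label{squares}

In this section $\psi\in\varphi+H^1$ depends on $x$ only. Let $s=\sech Bx$ and $L=-\partial_x^2-2B^2s^2$. The P\"oschl-Teller operator $L$ has a single eigenvalue, $-B^2$, with eigenfunction $s$; the rest of its spectrum is continuous and fills $[0,\infty)$. Since $|\varphi|^2=A^2-B^2s^2$, the equations of the Bloch wall are $Lu_B=0$ and $(L+B^2)v_B=0$. Expanding \eqref{E} in $\eta=(\eta_1,\eta_2)=\psi-\varphi$, we obtain the exact identity
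\begin{equation}
2(E[\psi]-E_B)=\langle L\eta_1,\eta_1\rangle+\langle(L+B^2)\eta_2,\eta_2\rangle
+\big\|\rho-|\varphi|^2\big\|^2 .
\label{id}
\end{equation}
Expansions of this kind are familiar for other Ginzburg-Landau energies \cite{CPP}.

The integral $\int u(x+a)s(x)\,dx$ has opposite signs as $a\to\pm\infty$. We can therefore translate $\psi$ so that $\langle u,s\rangle=0$, which means $\langle\eta_1,s\rangle=0$. All three terms in \eqref{id} are then nonnegative, and we recover the bound $E\ge E_B$ of Ref.~\cite{WB}.

The hessian $\mathcal H=-\partial_x^2+W''(\varphi)$ is read off from \eqref{id}:
\[
\langle\mathcal H\eta,\eta\rangle=\langle L\eta_1,\eta_1\rangle+\langle(L+B^2)\eta_2,\eta_2\rangle+4\|\varphi\cdot\eta\|^2 .
\]
It is strictly positive on nonzero $\eta$ with $\eta_1\perp s$. Since $\mathcal H\varphi'=0$ and $\langle u_B',s\rangle\neq0$, any $\eta$ can be brought into this subspace by subtracting a multiple of $\varphi'$. Thus $\mathcal H\ge0$, and its kernel is spanned by $\varphi'$. Its essential spectrum is $[B^2,\infty)$, so for some $\mu>0$
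\begin{equation}
\langle\mathcal Hw,w\rangle\ge\mu\|w\|_{H^1}^2\qquad\text{whenever }\langle w,\varphi'\rangle=0.
\label{gap}
\end{equation}

If $\psi$ is close in $L^2$ to the family $\{\varphi_a\}$, the nearest member of the family is unique. By the implicit function theorem its position $a$ depends smoothly on $\psi$, and
\begin{equation}
\psi(x+a)=\varphi(x)+w(x),\qquad\langle w,\varphi'\rangle=0.
\label{mod}
\end{equation}
When the $H^1$ distance to the family is small, it is comparable to $\|w\|_{H^1}$. By \eqref{gap} and Taylor's formula, $E[\psi]-E_B$ is then comparable to $\|w\|_{H^1}^2$.

Let $\dist\psi$ be the $H^1$ distance from $\psi$ to the set of all translates of the two Bloch walls. We claim that throughout the sector
\begin{equation}
E[\psi]-E_B\ge c\,\min\{1,(\dist\psi)^2\}.
\label{coer}
\end{equation}
By the preceding paragraph, it is enough to show that every sequence with $E[\psi_k]\to E_B$ has a subsequence along which $\dist\psi_k\to0$.

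Translate so that $f_k=u_k-u_B$ is orthogonal to $s$. Each term in \eqref{id} then tends to zero. The energy bound makes the $\psi_k$ uniformly bounded and equicontinuous, with $v_k$ and $\psi_k'$ bounded in $L^2$. The second term in \eqref{id} gives $v_k\to\kappa s$ in $H^1$ along a subsequence, for some number $\kappa$. The third term then gives
\[
u_k^2-u_B^2\to(A^2-B^2-\kappa^2)s^2
\]
in $L^2$, and hence uniformly. So there is $R$ such that, for large $k$, $u_k$ does not vanish for $|x|\ge R$, and therefore has the sign of $x$ there. It follows that $f_k=(u_k^2-u_B^2)/(u_k+u_B)$ converges in $L^2(|x|\ge R)$. On $[-R,R]$ a subsequence converges uniformly.

The $L^2$ limit $f$ is orthogonal to $s$ and satisfies $\langle Lf,f\rangle\le0$. Hence $f=0$ and $\kappa^2=A^2-B^2$. Finally, $\|f_k'\|^2=\langle Lf_k,f_k\rangle+2B^2\|sf_k\|^2\to0$. This proves \eqref{coer}.

\section{Relaxation in three and more dimensions}
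\label{high}

\subsection{The transverse virial identity}
\label{vir}

As in the theory of layered solutions \cite{ABG}, we regard $\psi$ as a function of $(y,t)$ whose values are slices. Define
\[
K=\tfrac12\|\nabla_y\psi\|^2,\qquad X=E[\psi(\cdot,y,t)]-E_B,\qquad e=K+X .
\]
Both $K$ and $X$ are nonnegative. Equation \eqref{GL} implies the two local laws
\begin{gather}
\partial_te=\nabla_y\cdot\langle\nabla_y\psi,\psi_t\rangle-\|\psi_t\|^2,\nonumber\\
\partial_jT_{ij}=\langle\partial_i\psi,\psi_t\rangle,\qquad
T_{ij}=\langle\partial_i\psi,\partial_j\psi\rangle-\delta_{ij}e,
\label{stress}
\end{gather}
where $i$ and $j$ label the transverse coordinates. The excess energy $\mathcal E=\int e\,dy$ is finite for $t>0$, and
\[
\frac{d\mathcal E}{dt}=-D,\qquad D=\int\|\psi_t\|^2dy .
\]
(For $n=1$, the integration over $y$ is omitted.)

The functions $\psi_t$ and $\partial_j\psi$ solve the linear equation $\zeta_t=\Delta\zeta-W''(\psi)\zeta$. Parabolic smoothing bounds $\|\zeta(t)\|_{H^k(\mathbb R^n)}$ by a constant times the $L^2(\mathbb R^n)$ norm of $\zeta$ at any time in $[t-2,t-1]$. Thus, for every $k$ and $t\ge3$,
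\begin{equation}
\|\psi_t\|_{H^k(\mathbb R^n)}^2\le C_k\,[\mathcal E(t-2)-\mathcal E(t-1)]\to0,\qquad
\|\nabla_y\psi\|_{H^k(\mathbb R^n)}\le C_k .
\label{smooth}
\end{equation}
By Sobolev's embedding, $\|\psi_t\|$, $\|\nabla_y\psi\|$ and $\|\Delta_y\psi\|$ are bounded uniformly in $y$ and $t\geq3$. So is $\nabla_yX=\langle\Delta_y\psi-\psi_t,\nabla_y\psi\rangle$.

Now let $d\ge2$. We apply Derrick's argument \cite{Derrick} in the variables $y$ only. Fix $z\in\mathbb R^d$ and a smooth cut-off $\chi$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Multiply \eqref{stress} by $(y-z)_i\,\chi((y-z)/R)$ and integrate by parts. Since $T_{ii}=-(d-2)K-dX$ and $|T_{ij}|\le Ce$, this gives
\begin{equation}
\int_{|y-z|<R}\big[(d-2)K+dX\big]dy\le
C\int_{R<|y-z|<2R}e\,dy+CR\sqrt{\mathcal ED}.
\label{virial}
\end{equation}
Both terms on the left are nonnegative.

For any $N$, one of the radii $R=1,2,\dots,2^{N-1}$ has energy at most $\mathcal E/N$ in its annulus. Therefore
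\[
\sup_z\int_{|y-z|<1}X\,dy\le\frac CN+C\,2^N\sqrt D .
\]
Let $t\to\infty$, using \eqref{smooth}, and then let $N\to\infty$. As $X$ is nonnegative and uniformly Lipschitz in $y$, we conclude that
\begin{equation}
\sup_yX(y,t)\to0\qquad\text{as }t\to\infty .
\label{flat}
\end{equation}

By \eqref{coer}, every slice is eventually close to a Bloch wall. The two chiralities are a positive distance apart, while the slice depends continuously on $y$ and tends to $\varphi$ as $|y|\to\infty$. Hence all slices have the chirality of $\varphi$. The wall may still be displaced by a large amount, and it remains to show that it returns.

\subsection{The return of the wall}
\label{return}

In this subsection we assume only that $d\ge1$ and that \eqref{flat} holds. For $t$ beyond some $t_0$, the decomposition \eqref{mod} defines smooth functions $a(y,t)$ and $w(x,y,t)$, and $\sigma=\|w\|$ is as small as we please. Differentiating the condition $\langle\psi,\varphi_a'\rangle=\langle\varphi,\varphi'\rangle$ shows that the first and second derivatives of $a$ are bounded. Since $w_x$ is bounded, $\sup_x|w|$ is small whenever $\sigma$ is.

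Write $\mathcal P=\partial_t-\Delta_y$. Equation \eqref{GL} becomes
\begin{equation}
\mathcal Pw-(\mathcal Pa)(\varphi'+w_x)=-\mathcal Hw-\mathcal N
-2\nabla a\cdot\nabla_yw_x+|\nabla a|^2(\varphi''+w_{xx}),
\label{weq}
\end{equation}
where $|\mathcal N|\le C|w|^2$. Put $J=\|\nabla_yw-w_x\nabla a\|$.

First take the scalar product of \eqref{weq} with $\varphi'$. The terms $\mathcal Pw$, $\mathcal Hw$ and $\varphi''$ drop out, and $\langle\varphi'+w_x,\varphi'\rangle\ge\frac12\|\varphi'\|^2$. Moving the $x$-derivatives onto $\varphi'$, we find
\begin{equation}
|\mathcal Pa|\le C_1\left(\sigma^2+|\nabla a|J+\sigma|\nabla a|^2\right).
\label{aeq}
\end{equation}
Next take the scalar product with $w$. As $\langle\varphi'+w_x,w\rangle=0$, the result is
\[
\tfrac12\mathcal P\sigma^2=-J^2-\langle\mathcal Hw,w\rangle-\langle\mathcal N,w\rangle+|\nabla a|^2\langle\varphi'',w\rangle .
\]
For small $\sigma$ we have $|\langle\mathcal N,w\rangle|\le\frac12\mu\sigma^2$. By \eqref{gap}, after enlarging $C_1$,
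\begin{equation}
\mathcal P\sigma^2\le-2J^2-\mu\sigma^2+C_1\sigma|\nabla a|^2 .
\label{seq}
\end{equation}
Also $|\nabla\sigma^2|\le2\sigma J$, because $\langle w,w_x\rangle=0$.

These inequalities combine into two subsolutions of the scalar heat equation,
\[
F_\pm=e^{\pm a}(1+\Lambda\sigma^2)-1,\qquad\Lambda=\max\{(C_1+2)^2,\;2C_1/\mu\}.
\]
The exponential is a Cole-Hopf substitution, natural in the Hamilton-Jacobi description of fronts \cite{dRvW}. Similar auxiliary functions are used for harmonic maps \cite{JK}.

Choose $\sigma_0$ so small that the above estimates hold for $\sigma\le\sigma_0$, and that $\Lambda\sigma_0\le1$ and $(\Lambda+2)C_1\sigma_0\le\frac12$. For $\sigma\le\sigma_0$,
\begin{align*}
e^{\mp a}\,\mathcal PF_\pm
&=(1+\Lambda\sigma^2)(\pm\mathcal Pa-|\nabla a|^2)+\Lambda\mathcal P\sigma^2\mp2\Lambda\nabla a\cdot\nabla\sigma^2\\
&\le-\tfrac12|\nabla a|^2+2(C_1+2)|\nabla a|J-2\Lambda J^2-(\Lambda\mu-2C_1)\sigma^2\le0 .
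\end{align*}
No smallness of $a$ has been used. The $F_\pm$ are bounded on finite time intervals, so if $\sigma\le\sigma_0$ for $t\ge t_0$, the maximum principle gives
\begin{equation}
\pm a\le e^{\pm a}-1\le F_\pm(t)\le e^{(t-t_0)\Delta_y}F_\pm(t_0).
\label{sub}
\end{equation}

The function $g(y)=\|\eta(\cdot,y,t_0)\|$ is bounded and belongs to $L^p$. Since $\varphi_a$ is the nearest translate, at time $t_0$ we have $\sigma\le g$ and $\|\varphi_a-\varphi\|\le2g$. But $\|\varphi_a-\varphi\|\ge c\min\{|a|,|a|^{1/2}\}$, whence $|a|\le Cg$. Thus $F_\pm(t_0)\in L^p$, and \eqref{sub} yields
\[
\sup_y|a|\le Ct^{-d/(2p)}.
\]

As the second derivatives of $a$ are bounded, $|\nabla a|^2\le C\sup_y|a|$. Inequality \eqref{seq} then gives $\mathcal P\sigma^2\le-\frac12\mu\sigma^2+Ct^{-d/p}$, so that $\sigma\le Ct^{-d/(2p)}$. Finally, \eqref{heat} implies
\[
\sup_{x,y}|\eta(t+1)|\le C\sup_y\|\eta(\cdot,y,t)\|\le C\sup_y(\sigma+|a|).
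\]
This is \eqref{main}, and statement (A) is proved.

\subsection{Optimality of the rate}

Let $d\ge1$ and take the initial state $\varphi(x-a_0(y))$, where $a_0=\varepsilon(1+|y|^2)^{-\gamma/2}$ and $\gamma>d/p$. It satisfies \eqref{data} and has definite chirality. The derivatives of the solution are bounded for all $t\ge0$, uniformly in $\varepsilon\le1$.

As long as $\sigma\le\sigma_0$, inequality \eqref{sub} holds with $t_0=0$ and gives $2\Lambda\sigma^2\le F_++F_-\le C\varepsilon$. For small $\varepsilon$ the condition $\sigma\le\sigma_0$ therefore never fails. The inequality for $F_-$ now reads
\[
a\ge1-e^{-a}\ge e^{t\Delta_y}\big(1-e^{-a_0}\big),
\]
so that $a(0,t)\ge c\,t^{-\min\{\gamma,d\}/2}$ for $t\geq1$. On the other hand, $\langle\eta,\varphi_a'\rangle=-a\|\varphi'\|^2+O(a^2)$, which shows that $\sup_x|\eta|\ge c|a|$. Since $\gamma$ can be arbitrarily close to $d/p$, the exponent in \eqref{main} cannot be increased.

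\section{Definite chirality in one and two dimensions}
\label{low}

For $d\le1$ the left-hand side of \eqref{virial} is no longer coercive, and we use the sign of $v$ instead. By \eqref{smooth}, any sequence of translates of $\psi(t_k)$ with $t_k\to\infty$ has a subsequence that converges locally, with all derivatives, to a stationary solution with $v\ge0$. We call these solutions the {\it limit profiles}. The Appendix proves two facts about bounded stationary solutions with $v\ge0$.

\medskip\noindent
(i) {\it If $n=1$ and the energy is finite, the solution is a vacuum, the Ising wall or $\varphi$, up to translation and the sign of $u$.}

\medskip\noindent
(ii) {\it If $n=2$, all slices lie in $\varphi+H^1$, $\mathcal E<\infty$ and $\psi_y\in H^k(\mathbb R^2)$ for every $k$, the solution is a translate of $\varphi$.}

\subsection{Two dimensions}

Since $\int X\,dy$ is bounded, \eqref{coer} provides, within a fixed distance of any $y$, a slice with $\dist\psi<1$. As $\|\psi_y\|$ is bounded, there is a number $b=b(y,t)$ such that
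\begin{equation}
\|\psi(\cdot,y+y',t)-\varphi_b\|\le C(1+|y'|)\qquad\text{for all }y'.
\label{b}
\end{equation}
Consider a limit profile $\psi_\infty$ of $\psi(x+x_k,y+y_k,t_k)$, and let $b_k=b(y_k,t_k)$.

If $x_k-b_k$ is bounded, then \eqref{b}, \eqref{smooth} and Fatou's lemma show that $\psi_\infty$ satisfies the hypotheses of (ii). It is therefore a translate of $\varphi$.

If $x_k-b_k\to+\infty$, then \eqref{b} shows that each slice of $\psi_\infty$ tends to $(A,0)$ at both ends. Fix $y$ and a large $R$. To the left of $x=-R$, the $k$-th slice runs from $(-A,0)$ to a point near $(A,0)$ when $k$ is large. This part carries energy at least $E_B-\epsilon_R$, where $\epsilon_R\to0$ as $R\to\infty$. The energy in $[-R,R]$ is thus at most $X+\epsilon_R$, and so
\[
E[\psi_\infty(\cdot,y)]\le\liminf_kX(y+y_k,t_k).
\]
By Fatou's lemma, $\psi_\infty$ has finite total energy in the plane. Derrick's identity in two dimensions gives $\iint W(\psi_\infty)=0$, whence $\psi_\infty=(A,0)$. Similarly, $\psi_\infty=(-A,0)$ if $x_k-b_k\to-\infty$.

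These alternatives cover all sequences, up to extraction. Consequently
\[
\epsilon(t)=\sup_y\,\inf_{b}\,\sup_x|\psi(x,y,t)-\varphi_b(x)|\to0 .
\]
Since $\mathcal H\ge0$, it follows that $-\partial_x^2+W''(\psi)\ge-C\epsilon(t)$ on every slice. Multiplying \eqref{GL} by $\psi_{yy}$ and integrating, we get
\[
\int\|\psi_{yy}\|^2dy
=\int\langle\psi_t,\psi_{yy}\rangle dy-\int\big\langle(-\partial_x^2+W''(\psi))\psi_y,\psi_y\big\rangle dy
\le\int\langle\psi_t,\psi_{yy}\rangle dy+C\epsilon(t)\mathcal E .
\]
Hence $\int\|\psi_{yy}\|^2dy\to0$, and so $\sup_yK\le\int|\langle\psi_y,\psi_{yy}\rangle|dy\to0$.

For $d=1$, equation \eqref{stress} reads $\partial_y(K-X)=\langle\psi_y,\psi_t\rangle$, so that $\sup_y|K-X|\le\sqrt{2\mathcal ED}\to0$. This establishes \eqref{flat}, and statement (B) follows from section \ref{return}.

\subsection{One dimension}

By (i), every limit profile is a vacuum or a single wall. Hence, for large $t$, the zeros of $u$ satisfy $|u_x|\ge c$. They remain in a bounded set on bounded time intervals, so they form a fixed odd number $N$ of smooth curves $x_1(t)<\dots<x_N(t)$. Moreover,
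\begin{equation}
\dot x_j=-u_t/u_x\to0,\qquad x_{j+1}-x_j\to\infty .
\label{zeros}
\end{equation}
The only possible limit points of $v(x_j(t),t)$ are $0$ and $v_B(0)$. By continuity it converges to one of them, so each wall is asymptotically either an Ising wall or a Bloch wall.

Suppose that the $j$-th wall is of Ising type. Let $S=\sech A(x-x_j(t))$ and $m(t)=\langle v,S\rangle$; this is positive and bounded. Using $S_{xx}=A^2S-2A^2S^3$ and $|S_x|\le AS$, we find
\[
\dot m\ge\int vS\left[A^2-B^2+2(A^2-\rho-A^2S^2)-A|\dot x_j|\right]dx .
\]
The expression $A^2-\rho-A^2S^2$ tends to zero at bounded distances from $x_j$. By \eqref{rho}, its negative part is uniformly small elsewhere. Thus $\dot m\ge\frac12(A^2-B^2)m$ for large $t$, which is impossible. All $N$ walls are therefore Bloch walls, and since $E$ decreases, $E[\psi(t)]\ge NE_B$.

To show that $N=1$, we compare the energy with its dissipation, in the spirit of Ref.~\cite{OR}. On the set of points whose nearest zero is $x_j$, define
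\[
\Phi=\big((-1)^{j+1}u_B(x-x_j),\;v_B(x-x_j)\big).
\]
Because all the walls have the same sign of $v$, this function is continuous at the midpoints. It is made of truncated Bloch walls, so $E[\Phi]\le NE_B$. The difference $w=\psi-\Phi$ tends to zero uniformly, and its first component vanishes at every $x_j$.

For a single wall, $\mathcal H$ is coercive on functions whose first component vanishes at the origin. Indeed, if $w=\alpha\varphi'+w^\perp$ with $w^\perp\perp\varphi'$, then $u_B'(0)\ne0$ gives $|\alpha|\le C\|w^\perp\|_{H^1}$, and \eqref{gap} applies. Now take a partition of unity $\sum\chi_j^2=1$ in which $\chi_j$ passes to $\chi_{j+1}$ across the middle half of $[x_j,x_{j+1}]$. By \eqref{zeros} we can arrange that $\sup|\chi_j'|\to0$. Applying the single-wall estimate to each $\chi_jw$ and summing, we obtain, for large $t$,
\[
\int\big[\,|w_x|^2+w\cdot W''(\Phi)w\,\big]dx\ge c\|w\|_{H^1}^2 .
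\]

Taylor's formula about $\psi$ then gives $E[\Phi]\ge E[\psi]+\langle\psi_t,w\rangle+c\|w\|_{H^1}^2$. Therefore
\begin{equation}
0\le E[\psi]-NE_B\le\sqrt D\,\|w\|-c\|w\|_{H^1}^2\le\frac D{4c}.
\label{loj}
\end{equation}
As $dE/dt=-D$, the quantity $E-NE_B$ decays exponentially. By \eqref{smooth}, so do $\|\psi_t\|_{H^1}$ and the velocities $\dot x_j$. All the $x_j$ thus converge, which is compatible with \eqref{zeros} only if $N=1$. Finally, \eqref{loj} gives $\|w\|_{H^1}\le\sqrt D/c$, and statement (C) is proved.

\section{Concluding remarks}
\label{Conc}

We have shown that the Bloch wall recovers from localised perturbations of any amplitude, and found the optimal rate of recovery. In three dimensions, droplets of the wrong domain and patches of the wrong chirality always disappear. If the perturbation has compact support, what is left at time $t$ is $O(1/t)$. The constant in this estimate depends on the initial state, and we have not made it explicit.

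The proof of (A) does not use the integrability of the model. Besides the boundedness of solutions, it needs only the gap \eqref{gap} and the inequality \eqref{coer}. It therefore applies to the minimal walls of any smooth gradient system with these properties. The inequality \eqref{coer} also bears on the conservative Klein-Gordon and Schr\"odinger equations of Ref.~\cite{WB}. There, conservation of energy shows that $\dist\psi(t)$ never exceeds a fixed multiple of a small initial deviation in the energy norm. We make no claim of asymptotic stability for those equations.

We do not know whether the chirality condition can be removed in two dimensions. It enters the proof of (B) only through statement (ii). The question is thus whether the plane carries a nonplanar stationary solution with finite excess energy.

\appendix
\section{Stationary solutions of definite chirality}

Here we prove (i) and (ii). Statement (i) can also be extracted from the integration of the stationary equation \cite{Ito}, but one argument covers both. It is the method of moving planes \cite{GNN}, adapted to a component that changes sign.

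If $v\equiv0$, which is possible only in case (i), the equation is that of the $\phi^4$ theory and the claim is classical. Otherwise $v>0$ by the strong maximum principle. We may assume that $\psi\to(A,0)$ as $x\to+\infty$.

\subsection{The ends of a two-dimensional solution}

In case (ii), $X$ is Lipschitz and integrable, so $X\to0$ as $|y|\to\infty$. By \eqref{coer} and the sign of $v$, the decomposition \eqref{mod} applies for large $|y|$, with $\|w\|_{H^1}^2\le CX$.

The quantity $\langle\psi_x,\psi_y\rangle$ is independent of $y$ by the stationary equation. It tends to zero at infinity, and so vanishes identically. Inserting $\psi_x=\varphi_a'+w_x(\cdot-a)$ and using $\langle\psi_y,\varphi_a'\rangle=-a'\langle\varphi'+w_x,\varphi'\rangle$, we get
\[
|a'|\le C\|\psi_y\|\,\|w_x\|\le Ce .
\]
Thus $a$ has finite limits $a_\pm$ as $y\to\pm\infty$, and the slices converge to $\varphi_{a_\pm}$ in $H^1$. It follows that $\psi\to(\pm A,0)$ as $x\to\pm\infty$, uniformly in $y$. Since the vacua are nondegenerate minima of $W$, the convergence is exponential, together with derivatives.

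The balance of torque \cite{Gui} now gives
\[
\frac d{dy}\int x\left[\tfrac12|\psi_x|^2+W-\tfrac12|\psi_y|^2\right]dx=-\langle\psi_x,\psi_y\rangle=0 .
\]
The integral tends to $E_Ba_\pm$ at the two ends. Hence $a_+=a_-$, and we translate so that both are zero.

\subsection{Reflection}

For $\lambda\in\mathbb R$ let $(U,V)(x,y)=\psi(2\lambda-x,y)$. On the half-space $x\ge\lambda$ put $\omega_\pm=u\mp U$ and $\omega_0=V-v$. These functions satisfy
\begin{subequations}
\label{om}
\begin{align}
-\Delta\omega_\pm+2(u^2\pm uU+U^2+V^2-A^2)\,\omega_\pm&=2u(V+v)\,\omega_0,\label{om1}\\
-\Delta\omega_0+\big[2(V^2+Vv+v^2+u^2-A^2)+B^2\big]\omega_0&=2V\omega_+\omega_- .\label{om2}
\end{align}
\end{subequations}
Call $\lambda$ {\it admissible} if all three are nonnegative for $x\ge\lambda$.

Fix a small $\delta$, and $R$ such that $|\psi-(A,0)|\le\delta$ for $x\ge R$. We first show that if the three functions are nonnegative on a plane $x=R'\ge\max\{R,\lambda\}$, they are nonnegative beyond it. Let $m_1$ be the supremum of the negative parts of $\omega_\pm$ in $x>R'$, and $m_0$ that of $\omega_0$.

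Where $\omega_\pm<0$ we have $\pm U>u$, so the coefficient in \eqref{om1} is at least $A^2$. Where $\omega_0<0$ we have $V<v\le\delta$, and the coefficient in \eqref{om2} is at least $B^2/2$. The right-hand side of \eqref{om1} is at least $-C\delta m_0$. Where $\omega_0<0$, that of \eqref{om2} is at least $-C\delta m_1$. The maximum principle for bounded functions gives $m_1\le C\delta m_0$ and $m_0\le C\delta m_1$. For small $\delta$, both vanish.

In particular, every $\lambda\ge R$ is admissible. Let $[\lambda_0,\infty)$ be the largest half-line of admissible values. Here $\lambda_0$ is finite, since otherwise $v$ would be nonincreasing in $x$, whereas it is positive and tends to zero as $x\to-\infty$.

Take $\lambda=\lambda_0$. Then $u\ge|U|$, and so $u>0$, for $x>\lambda_0$. The right-hand sides of \eqref{om} are nonnegative, so each of the three functions is either positive in $x>\lambda_0$ or identically zero. By \eqref{om}, there are two possibilities.

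In the {\it symmetric} case, $\omega_0$ and one of $\omega_\pm$ vanish identically, and $u$ is even or odd about $\lambda_0$. In the {\it strict} case, all three are positive. Hopf's lemma then gives $\partial_x\omega_+>0$ and $\partial_x\omega_0>0$ on $x=\lambda_0$. It also gives $\omega_->0$ there, because $\partial_x\omega_-=0$ on this plane.

For $n=1$, fix $R'>\max\{R,\lambda_0\}$. In the strict case the three inequalities persist on $[\lambda,R']$ for $\lambda$ slightly below $\lambda_0$, and hence on all of $x\ge\lambda$. This contradicts the choice of $\lambda_0$. We are therefore in the symmetric case, and translate so that $\lambda_0=0$. Either $u$ is odd and positive for $x>0$, or it is even and, by the strong maximum principle, positive everywhere.

For $n=2$, admissible values are inherited by the limit $\varphi$ of the slices, so $\lambda_0\ge0$. Suppose that $\lambda_0>0$. The profile $\varphi$ satisfies all the strict inequalities for this plane, which excludes the symmetric case. The slices of $\psi$, together with $\varphi$, form a compact set in $C^1_{\rm loc}(\mathbb R)$. The strict inequalities are thus uniform in $y$, and we reach the same contradiction. Hence $\lambda_0=0$, and $u(x,y)\ge|u(-x,y)|$ for $x\ge0$. Applying this to the solution $(-u(-x,y),v(-x,y))$ gives $-u(-x,y)\ge|u(x,y)|$. So $u$ is odd in $x$ and positive for $x>0$.

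\subsection{Identification of the solution}

Let $\zeta=(\zeta_1,\zeta_2)\in H^1(\mathbb R^n)$, with $\zeta_1=0$ on $x=0$ if $u$ is odd. As in \eqref{id}, replacing $\psi$ by $\psi+\zeta$ changes the energy by
\[
\frac12\int\Big\{|\nabla\zeta_1|^2+2(\rho-A^2)\zeta_1^2\Big\}
+\frac12\int\Big\{|\nabla\zeta_2|^2+[2(\rho-A^2)+B^2]\zeta_2^2\Big\}
+\frac12\int\big(|\psi+\zeta|^2-\rho\big)^2 .
\]
The first two integrals are nonnegative by Jacobi's criterion. Indeed, $v$ is a positive solution of the linear equation associated with the second form. Likewise $u$ solves the equation of the first form, and is either positive or of one sign on each side of $x=0$. Thus no such $\zeta$ lowers the energy.

If $n=1$ and $u$ is even, the choice $\zeta=(A,0)-\psi$ gives $E[\psi]\le0$, which is impossible for $v>0$. If $u$ is odd, the choice $\zeta=\varphi-\psi$ gives $E[\psi]\le E_B$, and $\psi=\varphi$ by \eqref{coer}. This proves (i).

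If $n=2$, take $\zeta=\chi_R(y)(\varphi-\psi)$, where $\chi_R$ falls from $1$ to $0$ on $R\le|y|\le R+1$ with bounded slope. As the slices tend to $\varphi$ in $H^1$, the excess energy of $\psi+\zeta$ tends to zero as $R\to\infty$. Hence $\mathcal E=0$ for $\psi$, and $\psi=\varphi$. This proves (ii).

\end{document}
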